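# A short proof of the Gritsenko–Nikulin classification of Lorentzian Kac–Moody algebras with paramodular symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin showed that there are exactly 29 Lorentzian Kac–Moody algebras with root lattice $S_t^*$, symmetry lattice $L_t^*$ and symmetry group $\widehat O^+(L_t)$. Their proof goes through the classification of reflective hyperbolic lattices of rank three. We give a complete proof that avoids this classification, computes no fundamental polygon and can be checked by hand. Three walls, the same for every $t$, leave seven possible Weyl vectors, and the Weyl vector determines the algebra.

## 1. The theorem

Let $H$ be the even unimodular hyperbolic plane, $S_t=H\oplus\langle 2t\rangle$ and $L_t=H\oplus S_t$. Let $\Gamma=\widehat O^+(L_t)$ be the subgroup of $O^+(L_t)$ acting trivially on $L_t^*/L_t\cong\mathbb Z/2t$.

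We multiply the bilinear form by $2t$. Then $R=S_t^*$ is $\mathbb Z^3$ with
$$\langle(n,l,m),(n',l',m')\rangle=ll'-2t(nm'+mn'),\qquad D(n,l,m)=l^2-4tnm,$$
and the class of $(n,l,m)$ in $\mathbb Z/2t$ is $l$. Let $V$ be the cone $\{D<0,\ n,m>0\}$ in $R_{\mathbb R}$. Let $O$ be the group of isometries of $R$ preserving $V$. It lies in $O^+(L_t)$ and normalises $\Gamma$.

An *automorphic form* is a holomorphic form for $\Gamma$ on $R_{\mathbb R}+iV$, of weight in $\frac12\mathbb Z$, with a character or multiplier system of finite order. For $\lambda=(n,l,m)$ we write $e^\lambda(z)=\exp(-2\pi i\langle\lambda,z\rangle)=q^nr^ls^m$.

A *root* is a vector $\alpha\in R$ with $D(\alpha)>0$ and $D(\alpha)\mid 2\langle\alpha,R\rangle$. Its reflection is $s_\alpha$. A *root datum* consists of:

- a reflection group $1\ne W\subset O$ with a chamber $M=\{x\in\overline V:\langle x,P\rangle\le0\}$, where $P$ consists of one root for each wall;
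- a character $\varepsilon:W\to\{\pm1\}$. We call $\alpha\in P$ *even* if $\varepsilon(s_\alpha)=-1$ and *odd* otherwise. If $\alpha$ is odd, $2\alpha$ must be a root;
- a *Weyl vector* $\rho\in R_{\mathbb Q}$, meaning that $s_\alpha\rho=\rho+\alpha$, or equivalently $-2\langle\rho,\alpha\rangle=D(\alpha)$, for all $\alpha\in P$.

A *denominator form* is an automorphic form with Fourier expansion
$$\Phi=\sum_{w\in W}\varepsilon(w)\sum_{\nu\in R\cap M}\kappa(\nu)\,e^{w(\rho+\nu)},\qquad \kappa(\nu)\in\mathbb Z,\quad\kappa(0)=1.\tag{1}$$
It is *reflective* if its zeros lie on rational quadratic divisors orthogonal to roots of $L_t$. By definition [GN02, §§1.4, 2.1], the algebras to be classified correspond to the reflective denominator forms satisfying

$(*)$ $W$ and the parity-preserving symmetries of $P$ generate a subgroup of finite index in $O$.

Replacing $(M,P,\rho)$ by $(wM,wP,w\rho)$ replaces $\Phi$ by $\varepsilon(w)\Phi$ and does not change the algebra. We therefore fix a chamber $M_0$ of the group generated by all reflections of $R$, as in Lemma 2. We call $\Phi$ *normalised* if $M\supset M_0$.

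**Theorem.** *There are exactly 29 normalised reflective denominator forms, and all satisfy $(*)$. Each is determined by $t$ and its Weyl vector*
$$\rho=\Big(c+\frac{a+3b}{2t},\ \frac{a+b}2,\ \frac{a+3b}{2t}\Big),\tag{2}$$
*and the following cases occur.*

| $t$ | $(a,b,c)$ | number |
|---|---|---|
| $1$ | $(1,0,0),\ (0,1,1),\ (1,1,1)$ | 3 |
| $2,3,4$ | every nonzero triple in $\{0,1\}^3$ | 7 each |
| $8,12,16$ | $(1,1,0)$ | 1 each |
| $9,36$ | $(0,1,0)$ | 1 each |

*Moreover, every normalised denominator form, reflective or not, has the root datum of one of these 29.*

### Previous work and what is new

The count is Theorem 2.1.1 of Gritsenko and Nikulin [GN02], the classification announced in their abstract. The forms come from [GN98]. The proof outlined in [GN02] uses Nikulin's monograph [N00] and further calculations to list the 59 reflective lattices $S_t$. It then computes their fundamental polygons and enumerates the unions of polygons that admit a Weyl vector. The details are deferred to a later publication.

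I know of no other proof. There are several related results:

- Gritsenko and Hulek [GH] treat forms vanishing exactly on the diagonal.
- Allcock [A] classifies, by computer, the rank three root systems with timelike Weyl vector.
- Wang [W] and Sun, Wang and Williams [SWW] classify other families of reflective products using the leading terms of Jacobi forms. Formula (2) is the kind of relation they use, although we derive it without assuming that $\Phi$ is a Borcherds product.
- Li and Wang [LW] prove a general finiteness theorem for reflective forms with simple zeros.

What is new here is the proof, together with the last sentence of the Theorem. Completeness (§§3–4) uses only Koecher's principle, Eichler's criterion and basic facts on reflection groups. Existence (§5) follows from one criterion, applied to Jacobi forms found by Gritsenko and Nikulin.

The paper [GN02] also tabulates the ranks of the modules of all reflective Jacobi forms (its "Main Theorem 2.2.3") and extracts the 29 forms from those modules. We bypass that separate statement and do not reprove it.

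## 2. Standard facts

**Roots.** If $\beta=(n,l,m)$ is primitive, then $\langle\beta,R\rangle=\gcd(l,2t)\mathbb Z$. So for $D(\beta)>0$ and $j\ge1$,
$$j\beta\text{ is a root}\iff jD(\beta)\mid\gcd(2l,4t).\tag{3}$$
This forces $j\le2$, because $\gcd(l,2t)$ divides $D(\beta)$.

**Reflection groups** [V]. Distinct elements of $P$ have nonpositive product. For $x\in M$ and $w\in W$, the vector $wx-x$ is a nonnegative combination of $P$. The stabiliser of $x$ is generated by those $s_\alpha$, $\alpha\in P$, that fix $x$.

**Koecher's principle.** The Fourier exponents of an automorphic form lie in $\overline V$. Two automorphic forms with the same divisor are proportional.

**Eichler's criterion** [GHS, Prop. 3.3]. Let $v\in L_t^*$ be primitive of norm $D>0$. The *type* $[D,l]$ of the divisor $v^\perp$ records $D$ and the class $\pm l$ of $v$ in $\mathbb Z/2t$. Divisors of the same type are $\Gamma$-equivalent.

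The divisor $v^\perp$ is orthogonal to a root of $L_t$ exactly when $D\mid\gcd(2l,4t)$. We then call its type *reflective*.

We give every $\gamma=(n,l,m)\in R$ with $D(\gamma)>0$, primitive or not, the type $[D(\gamma),l]$. If this type is reflective, $\gamma$ is a root. Every type is that of a primitive vector $(n,l,1)$.

For an automorphic form, let $\mu(\gamma)=\mu[D,l]$ be its order of vanishing along the divisors of that type, and put
$$d(\gamma)=\mu(\gamma)+\mu(2\gamma).$$
For primitive $\beta$, the components of $\{e^\beta=1\}$ are divisors of the type of $\beta$. Those of $\{e^\beta=-1\}$ have the type of $2\beta$.

**Borcherds products** ([B, Thm. 13.3], in the form of [GN98, Thm. 2.1]; used only in §5). Let $\psi=\sum f(n,l)q^nr^l$ be a weakly holomorphic Jacobi form of weight $0$ and index $t$ with integer coefficients. For $\gamma=(n,l,m)$ put $f(\gamma)=f(nm,l)$. When $D(\gamma)>0$, this *singular coefficient* depends only on the type, and it vanishes for large $D$.

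There is a meromorphic automorphic form $B_\psi$ whose divisor consists of rational quadratic divisors, with multiplicities
$$\mu(\gamma)=\sum_{j\ge1}f(j\gamma).\tag{4}$$
Remove from $V$ the planes $\gamma^\perp$ with $D(\gamma)>0$ and $f(\gamma)\ne0$, and let $U$ be a component of what remains. For some $\rho\in R_{\mathbb Q}$, the Fourier expansion of $B_\psi$ is, up to a constant factor, the expansion of
$$e^\rho\prod_{\langle\gamma,U\rangle<0}(1-e^\gamma)^{f(\gamma)}.\tag{5}$$

**Initial parts.** For $y\in V$, call $-\langle\lambda,y\rangle$ the *$y$-height* of $\lambda$. The exponents of our forms lie in a set $(\rho+R)\cap\overline V$, so only finitely many have height below a given bound. We write $\operatorname{in}_y\Phi$ for the sum of the terms of least height.

## 3. Two lemmas on the lattice

The first lemma is known (see [N96, §1.4]). We include a proof.

**Lemma 1.** *Let $W\ne1$ be a reflection group that is normal in $O$, with chamber $M$ and outward roots $P$. Then every $x\in R_{\mathbb R}$ with $\langle x,P\rangle\le0$ lies in $\overline V$, and hence in $M$.*

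*Proof.* Otherwise the interior of the convex cone $\{\langle x,P\rangle\le0\}$ meets both $V$ and the complement of $\overline V$. It then contains a vector $v\ne0$ of $\partial V$. We may take $v$ rational, since rational vectors are dense in $\partial V$.

Some parabolic element $g\in O$ fixes $v$. Take $y\in V$ on a mirror of $W$. By normality every $g^ky$ lies on a mirror. But the rays through $g^ky$ converge to the ray through $v$, so $g^ky$ is interior to $M$ for large $k$. This is a contradiction. ∎

We name each wall of $M_0$ by its primitive outward root.

**Lemma 2.** *We can choose $M_0$ so that*
$$\alpha_1=(1,2,0),\qquad\alpha_2=(0,-1,0),\qquad\alpha_3=(-1,0,1)$$
*are walls. If $t>4$, there is a further wall $(n,l,m)$, and it satisfies $0<l\le tm$ and $0<m\le n$.*

*Proof.* Parametrise the rays of $V$ by $(t|\omega|^2,\,2t\operatorname{Re}\omega,\,1)$, with $\omega$ in the upper half-plane. The mirror of a primitive root $(n,l,m)$ is
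$$tm|\omega|^2-l\operatorname{Re}\omega+n=0.$$
If $m=0$, then $l^2\mid2l$ by (3), and the mirror is a vertical line with $\operatorname{Re}\omega\in\frac12\mathbb Z$. If $m\ne0$, it is a semicircle of radius $\sqrt D/(2t|m|)\le t^{-1/2}$, since $D\le4t$.

So the region $0<\operatorname{Re}\omega<\frac12$, $\operatorname{Im}\omega>t^{-1/2}$ lies in one chamber $M_0$, which has the walls $\alpha_1$ and $\alpha_2$. The only mirrors through the corner $it^{-1/2}$ are those of $\alpha_2$ and $\alpha_3$. Hence $\alpha_3$ is also a wall.

The vector $(1,t,1)$ has nonpositive product with each $\alpha_i$, and its norm is $t^2-4t$. For $t>4$, Lemma 1 therefore gives a further wall. Its products with the $\alpha_i$ are nonpositive, which says that $0\le l\le tm$ and $m\le n$. Since its norm is positive, $l>0$, and so $m>0$. ∎

## 4. There are at most 29 forms

In this section $\Phi$ is any denominator form. We do not assume $(*)$, and we use reflectivity only at the end of Step 2.

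Let $y\in M\cap V$. The $y$-height of $w(\rho+\nu)$ exceeds that of $\rho$ by
$$-\langle\rho,w^{-1}y-y\rangle-\langle w\nu,y\rangle.$$
Both terms are nonnegative. The first vanishes only if $wy=y$, because $\langle\rho,\alpha\rangle<0$ for $\alpha\in P$. The second vanishes only if $\nu=0$. Hence
$$\operatorname{in}_y\Phi=\begin{cases}e^\rho&\text{if $y$ is interior to }M,\\ e^\rho\,(1+\varepsilon(s_\alpha)e^\alpha)&\text{if $y$ is interior to the wall of }\alpha\in P.\end{cases}\tag{6}$$
In particular $\rho$ is an exponent, so $D(\rho)\le0$. Also $\rho\neq0$, and $W$ preserves the coset $\rho+R$.

**Lemma 3.** *Let $\beta\in R$ be primitive with $D(\beta)>0$.*

1. *If $\beta^\perp$ is not a mirror of $W$, then $d(\beta)=0$.*
2. *If $\alpha\in P$ is a positive multiple of $\beta$, then*
$$1+\varepsilon(s_\alpha)e^\alpha=(1-e^\beta)^{\mu(\beta)}(1+e^\beta)^{\mu(2\beta)}.$$
*In particular $\alpha=d(\beta)\beta$.*

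*Proof.* Choose $y\in\beta^\perp\cap V$ on no mirror other than possibly $\beta^\perp$. In case 1, change the chamber so that $y\in M$. In case 2, take $y$ on the wall of $\alpha$.

As $T\to\infty$, the function $(e^{-\rho}\Phi)(z+iTy)$ tends locally uniformly to $e^{-\rho}\operatorname{in}_y\Phi$. Translation by $iTy$ preserves each component of $\{e^\beta=\pm1\}$. So the order of $\Phi$ along such a component is at most the order of $\operatorname{in}_y\Phi$. By (6), this proves 1.

In case 2, the function $1+\varepsilon(s_\alpha)e^\alpha$ is $1-e^\beta$, $1+e^\beta$ or $1-e^{2\beta}$, by (3). Its zeros are simple, so it remains to see that $\Phi$ vanishes on them.

For $\lambda\in\rho+R$ we have
$$s_\alpha\lambda=\lambda+k\alpha,\qquad k=-2\langle\lambda,\alpha\rangle/D(\alpha)\in\mathbb Z,\qquad k\text{ is odd if $\alpha$ is odd}.\tag{7}$$
The last claim holds because $2\alpha$ is then a root. Thus $e^\lambda+\varepsilon(s_\alpha)e^{s_\alpha\lambda}$ vanishes wherever $e^\alpha=-\varepsilon(s_\alpha)$. Pairing $w$ with $s_\alpha w$ in (1) finishes the proof. ∎

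Lemma 3 applies to every chamber of $W$. It shows that $\mu$ takes only the values $0$ and $1$, and that $\mu$ vanishes on non-reflective types. It also shows that $\mu$ determines $W$ and, once the chamber is chosen, $P$ and $\varepsilon$.

From now on $\Phi$ is normalised.

**Lemma 4.** *Let $\beta$ be a wall of $M_0$ such that $s_\beta\rho$ is an exponent of $\Phi$. Then*
$$-2\langle\rho,\beta\rangle=d(\beta)D(\beta).\tag{8}$$

*Proof.* If $\beta^\perp$ is a mirror of $W$, then $d(\beta)\beta\in P$, and (8) is the definition of $\rho$.

Otherwise $d(\beta)=0$, and $\beta^\perp$ contains an interior point $y$ of $M$. The exponents $\rho$ and $s_\beta\rho$ have the same $y$-height, so they are equal by (6). ∎

### Step 1. Seven possible Weyl vectors

Put
$$a=\mu[1,1],\qquad b=\mu[4,2],\qquad c=\mu[4t,0].$$
The types $[16,4]$ and $[16t,0]$ are not reflective, so
$$d(\alpha_1)=b,\qquad d(\alpha_2)=a+b,\qquad d(\alpha_3)=c.$$

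The reflections $s_{\alpha_1},s_{\alpha_2},s_{\alpha_3}$ send the coordinate $l$ to $2tm-l$, $-l$, $l$ respectively. So they lie in $\pm\Gamma$ and multiply $\Phi$ by constants. Lemma 4 applies, and for $\rho=(A,B,C)$ it gives
$$tC-B=b,\qquad 2B=a+b,\qquad A-C=c.$$
This is (2). The triple $(a,b,c)\in\{0,1\}^3$ is nonzero because $\rho\ne0$. For $t=1$ the types $[4,2]$ and $[4,0]$ coincide, so $b=c$.

We record that, for $\beta=(n,l,m)$,
$$-2\langle\rho,\beta\rangle=4tcm+2(a+3b)(n+m)-(a+b)l.\tag{9}$$

### Step 2. The Weyl vector determines the form

The values of $-D(\rho)$ are as follows.

| $(a,b)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $c=0$ | – | $\frac1t-\frac14$ | $\frac9t-\frac14$ | $\frac{16}t-1$ |
| $c=1$ | $0$ | $\frac1t+\frac74$ | $\frac9t+\frac{23}4$ | $\frac{16}t+7$ |

Two entries of a row coincide only for $t=20$, where the common value is $-\frac15$. This is impossible since $D(\rho)\le0$. So, for fixed $t$, the numbers $c$ and $D(\rho)$ determine $\rho$.

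Let $g\in O$. Then $\Phi\circ g$ is again a denominator form, and its multiplicities are $\gamma\mapsto\mu(g\gamma)$. After normalising, its Weyl vector is $g^{-1}w\rho$ for some $w\in W$. This vector has the same norm as $\rho$. The invariant $c$ is also unchanged, since $g$ preserves the type $[4t,0]$. Hence $g^{-1}w\rho=\rho$, and so
$$O\rho=W\rho\subset\rho+R.\tag{10}$$

All elements of $W\rho$ are exponents, so **(8) holds for every wall of $M_0$**. Apply this to the normalisation of $\Phi\circ g$, whose Weyl vector is also $\rho$. We obtain
$$d(g\beta)=-2\langle\rho,\beta\rangle/D(\beta)$$
for every $g\in O$ and every wall $\beta$ of $M_0$.

Every primitive root has the form $g\beta$, and $d$ vanishes on the other primitive vectors. So $\rho$ determines $d$ on all types. It then determines $\mu$: for primitive $\beta$ we have $\mu(4\beta)=0$ by (3), and hence $\mu(\beta)=d(\beta)-d(2\beta)$.

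By Lemma 3, $\rho$ therefore determines the root datum. If $\Phi$ is reflective, $\mu$ describes its whole divisor, and $\rho$ determines $\Phi$ by Koecher's principle.

It remains to restrict the triples when $t>4$.

### Step 3. If $t>4$, then $c=0$

Let $\beta=(n,l,m)$ be the further wall from Lemma 2. The vector $d(\beta)\beta$ is zero or a root, so $d(\beta)D(\beta)\le2l$ by (3). If $c=1$, then (8), (9) and $tm\ge l$ give
$$d(\beta)D(\beta)\ge(4-a-b)\,l+2(a+3b)(n+m)>2l,$$
a contradiction.

### Step 4. The remaining values of $t$

The group $\Gamma$ contains a copy of $SL_2(\mathbb Z)$, acting on $H\oplus H$, in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ multiplies $q^nr^ls^m$ by $e^{2\pi in}$. This element multiplies $\Phi$ by $e^{2\pi iA}$. Now $\Phi^2$ has integral weight, and characters of $SL_2(\mathbb Z)$ have order dividing 12. Hence $24A\in\mathbb Z$.

Let $t>4$, so that $c=0$. Combining $24A\in\mathbb Z$ with $D(\rho)\le0$ gives:

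- $(a,b)=(1,0)$ is impossible;
- $(a,b)=(0,1)$ requires $t\mid36$, so $t\in\{6,9,12,18,36\}$;
- $(a,b)=(1,1)$ requires $t\mid48$ and $t\le16$, so $t\in\{6,8,12,16\}$.

By (10), $D(\beta)$ divides $2\langle\rho,\beta\rangle$ for every primitive root $\beta$. This excludes four cases.

| $t$ | $(a,b)$ | root $\beta$ | $D(\beta)$ | $-2\langle\rho,\beta\rangle$ |
|---|---|---|---|---|
| 6 | $(0,1)$ | $(1,6,1)$ | 12 | 6 |
| 6 | $(1,1)$ | $(1,6,1)$ | 12 | 4 |
| 12 | $(0,1)$ | $(1,8,1)$ | 16 | 4 |
| 18 | $(0,1)$ | $(1,9,1)$ | 9 | 3 |

Only the 29 cases of the Theorem remain. By Step 2, each has at most one root datum and at most one reflective form.

## 5. All 29 forms exist

**Proposition 5.** *Suppose the function $\mu$ in (4) is the indicator function of a nonempty $O$-stable set of reflective types. Then a constant multiple of $B_\psi$ is a normalised reflective denominator form satisfying $(*)$.*

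*Proof.* The form $B_\psi$ is holomorphic and reflective. Its divisor is $O$-stable, so each element of $O$ multiplies it by a constant, by Koecher's principle.

*The root datum.* Let $\beta$ be primitive with $D(\beta)>0$. If $\mu(j\beta)\ne0$, then $j\beta$ is a root, so $j\le2$. Inverting (4) gives
$$f(\beta)=\mu(\beta)-\mu(2\beta),\qquad f(2\beta)=\mu(2\beta),\qquad f(j\beta)=0\quad(j\ge3).$$

Let $W$ be generated by the $s_\beta$ with $d(\beta)>0$. These reflections form a set stable under conjugation by $O$. So $W$ is normal in $O$, and its open chambers are the components $U$ in (5). Let $M$ be the chamber containing $M_0$, and let $\Phi$ be the product (5) for $M$. Its Fourier coefficients are integers.

For each wall of $M$, with primitive outward root $\beta$, put the root $\alpha=d(\beta)\beta$ in $P$. Declare $\alpha$ odd if $\mu(\beta)=0$. In that case $\mu(2\beta)=1$, so $2\alpha$ is a root.

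Take $y$ interior to this wall. The only factors of (5) of $y$-height zero come from multiples of $\beta$, and the others have positive height. So
$$\operatorname{in}_y\Phi=e^\rho(1-e^\beta)^{\mu(\beta)}(1+e^\beta)^{\mu(2\beta)}=e^\rho\pm e^{\rho+\alpha},$$
with the plus sign exactly when $\alpha$ is odd.

The reflection $s_\alpha$ fixes $y$, so it multiplies this binomial by the same constant as it does $\Phi$. It cannot fix both exponents, so it swaps them. Hence $s_\alpha\rho=\rho+\alpha$, and the constant is the sign displayed. Thus $\rho$ is a Weyl vector, and $W$ acts on $\Phi$ by the required character $\varepsilon$.

*The expansion.* Fix $y$ interior to $M$, and choose in each $W$-orbit of exponents an element $\lambda$ of least height. For $\alpha\in P$, the integer $k$ in (7) is then nonnegative. It is also nonzero. If $\alpha$ is odd, then $k$ is odd. If $\alpha$ is even, then $s_\alpha$ changes the sign of $\Phi$ and so fixes no exponent.

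Therefore $k\geq1$, that is, $\langle\lambda-\rho,P\rangle\le0$. Lemma 1 gives $\lambda-\rho\in R\cap M$. Moreover $\lambda$ has trivial stabiliser in $W$. This is the expansion (1).

Finally, $O=W\rtimes\operatorname{Stab}(M)$, and $\operatorname{Stab}(M)$ preserves $P$ and its parities. This gives $(*)$. ∎

We now give an input $\psi$ for each case. Each time, $\mu$ will be the indicator function of *all reflective types with $D$ in a certain set*. Such a set of types is $O$-stable.

We write Jacobi forms in variables $(\tau,u)$, with $q=e^{2\pi i\tau}$ and $r=e^{2\pi iu}$. Let $\vartheta(u)=\sum_k\left(\frac{-4}k\right)q^{k^2/8}r^{k/2}$. We use the four standard weak Jacobi forms of weight $0$ and index $k$ with integer coefficients [EZ, GN98]:
$$\phi_k=r+\Big(\frac{12}k-2\Big)+r^{-1}+O(q),\qquad k=1,2,3,4.$$
Here $\phi_4=\vartheta(3u)/\vartheta(u)$, and its coefficient of $qr^4$ is $-1$. To find the singular coefficients in index $t$, it suffices to consider $0\le l\le t$.

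### The cases $t\le4$

If $0\le l\le t$ and $l^2>4tn$, then $n\le0$. So the singular coefficients can be read from the terms with $n\le0$. Also, $[1,1]$ and $[4,2]$ are the only types with $D\le4$.

Let $\Lambda=E_8^3$ if $t=1$, and let $\Lambda$ be the Leech lattice if $t=2,3,4$. Choose $v\in\Lambda$ of norm $2t$, and put $\Theta=\sum_{x\in\Lambda}q^{(x,x)/2}r^{(x,v)}$. Then:

- $\phi_t$ has the single singular coefficient $f[1,1]=1$;
- for $t\ge2$, $\phi_1\phi_{t-1}$ has $f[4,2]=1$, and no other singular coefficient except $f[1,1]$;
- $\Theta/\eta^{24}$ has $f[4t,0]=1$, and no other except possibly $f[1,1]$.

For each triple in the Theorem, an integral combination of these forms has
$$f[1,1]=a-b,\qquad f[4,2]=b,\qquad f[4t,0]=c.$$
By (4), $\mu$ takes the values $a,b,c$ on these types and vanishes on all others. These are the only reflective types with $D=1$, $4$, $4t$ respectively.

### The cases $t=8,12,16$

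Take $\psi=\phi_{t/4}(\tau,2u)$. Its singular coefficients are $1$ when $D=4$ and $0$ otherwise. So $\mu$ is the indicator function of the types with $D\in\{1,4\}$, all of which are reflective. The triple is $(1,1,0)$.

### The case $t=9$

Take
$$\psi=\phi_1\phi_4^2-5\phi_2\phi_3\phi_4+4\phi_3^3=r^2-r+4-r^{-1}+r^{-2}+O(q).$$
The other possible singular terms with $0\le l\le9$ are $qr^7$, $qr^8$, $qr^9$ and $q^2r^9$.

As seen above, the terms $q^nr^l$ of $\phi_k$ satisfy $l^2\le4kn+1$. So its coefficients of $q^0,q^1,q^2$ have degree at most $1,3,5$ in $r$, apart from the term $-qr^4$ of $\phi_4$. In a product of three such forms, the coefficient of $q$ has degree at most 6. The term $q^2r^9$ arises only from $r\cdot(-qr^4)^2$ in $\phi_1\phi_4^2$.

The nonzero singular coefficients are therefore $f[1,1]=-1$ and $f[4,2]=f[9,9]=1$. So $\mu$ is the indicator function of $\{[4,2],[9,9]\}$. These are all the reflective types with $D\in\{4,9\}$. The triple is $(0,1,0)$.

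### The case $t=36$

By the quintuple product identity,
$$Q(u):=\eta\,\frac{\vartheta(2u)}{\vartheta(u)}=\sum_{k\in\mathbb Z}\Big(\frac{12}k\Big)q^{k^2/24}r^{k/2}.$$
The zeros of $Q$ are simple and lie at the points of order two, which multiplication by 5 preserves. Hence
$$\psi=\frac{Q(5u)}{Q(u)}=r^2-r+1-r^{-1}+r^{-2}+O(q)$$
is holomorphic. The multipliers cancel, so $\psi$ is a weak Jacobi form of weight $0$ and index $36$.

We first bound $D$, using the order function of [GSZ]. For a Jacobi form of index $N$ and real $x$, let $v_x$ be the minimum of $n+lx+Nx^2$ over its terms $q^nr^l$. This is additive on products, because the minimal parts multiply. We have
$$0\le v_x(Q)=\min_{\gcd(k,6)=1}\frac{(k+6x)^2}{24}\le\frac16,$$
so $v_x(\psi)=v_{5x}(Q)-v_x(Q)\ge-\frac16$. Taking $x=-l/72$ shows that every term $q^nr^l$ of $\psi$ has $D\le24$.

Since $D$ is a square modulo $144$, the singular terms have $D\in\{1,4,9,16\}$. This leaves the nine types in the table below.

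To compute their coefficients, put $X=r^{-1}$ and $Y=qr^2$, so that $q^nr^l=X^{2n-l}Y^n$. After dividing by $q^{1/24}r^{1/2}$, the denominator of $\psi$ becomes
$$\sum_k\Big(\frac{12}k\Big)X^{(k-1)(k-5)/12}\,Y^{(k^2-1)/24}\ \in\ 1-Y+X\,\mathbb Z[[X,Y]].$$
This is a unit, so $\psi$ has integer coefficients. Its inverse is $1+Y+Y^2+\cdots$ modulo $X$.

The numerator becomes $\sum_k\left(\frac{12}k\right)X^{(k^2-30k+5)/12}\,Y^{(k^2-1)/24}$. Omitting positive powers of $X$ and multiples of $Y^9$, this is
$$X^{-2}-X^{-10}Y-X^{-13}Y^2+X^{-17}Y^5+X^{-18}Y^7.$$
The row $f$ can now be read off, and the row $\mu$ follows from (4).

| type | $[1,1]$ | $[1,17]$ | $[4,2]$ | $[4,34]$ | $[9,3]$ | $[9,21]$ | $[9,27]$ | $[16,4]$ | $[16,32]$ |
|---|---|---|---|---|---|---|---|---|---|
| term | $r$ | $X^{-13}Y^2$ | $r^2$ | $X^{-18}Y^8$ | $r^3$ | $X^{-15}Y^3$ | $X^{-17}Y^5$ | $r^4$ | $X^{-18}Y^7$ |
| $f$ | $-1$ | $-1$ | 1 | 1 | 0 | 0 | 1 | 0 | 1 |
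| $\mu$ | 0 | 0 | 1 | 1 | 0 | 0 | 1 | 0 | 1 |

For example, $\mu[1,17]=f[1,17]+f[4,34]+f[9,21]+f[16,4]=0$. So $\mu$ is the indicator function of the reflective types with $D\in\{4,9,16\}$. The triple is $(0,1,0)$.

Proposition 5 now gives a form in each of the 29 cases. Together with §4, this proves the Theorem. ∎
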